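\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hin}{H_{\rm in}}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\diag}{\operatorname{diag}}

\title[The Mahaux-Weidenm\"uller formula]
{The Mahaux-Weidenm\"uller formula as a Galerkin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Christiansen and Zworski
\cite[Theorem 1]{CZ} on the accuracy of the finite rank
Mahaux-Weidenm\"uller formula \cite{MW}. The formula is the Galerkin method
for a symmetric bilinear form, and so the error in the scattering matrix is
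essentially the square of the error in the wave function. The statement
printed in \cite{CZ} is false in two respects. We prove the corrected
statement, and show by examples that both corrections are needed.

\begin{theorem}\label{t:1}
Let $X=X_0\cup(0,\infty)\times Y$, $Y=\partial X_0$, be a manifold with
cylindrical ends, with a product metric on $[-\varepsilon,\infty)\times Y$
(see \S\ref{s:scat}). Let $\Hin$ be the Neumann realization of $-\Delta$ on
$X_0$. Choose real orthonormal bases with $\Hin\Psi_n=\tau_n^2\Psi_n$ and
$-\Delta_Y\varphi_\lambda=\sigma_\lambda^2\varphi_\lambda$, and put
\begin{gather*}
W_{N,\Lambda}f=\sum_{\tau_n^2\le N}\Psi_n\sum_{\sigma_\mu^2\le\Lambda}
(k^2-\sigma_\mu^2)^{\frac14}\langle\Psi_n|_Y,\varphi_\mu\rangle
\langle f,\varphi_\mu\rangle,\\
H_{N,\Lambda}=\Hin-iW_{N,\Lambda}W_{N,\Lambda}^t,\\
S^{N,\Lambda}_{\lambda\lambda'}(k)=-\big\langle\big(I-2iW_{N,\Lambda}^t
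(k^2-H_{N,\Lambda})^{-1}W_{N,\Lambda}\big)\varphi_{\lambda'},
\varphi_\lambda\big\rangle .
\end{gather*}
Let $\EE$ be the discrete set of real $k\ne0$ for which $k^2$ is an
eigenvalue or a threshold resonance of $-\Delta_X$. If
$k\in\RR\setminus\EE$, $\sigma_\lambda,\sigma_{\lambda'}\le|k|$ and
$\Lambda>k^2$, then the scattering matrix satisfies
\begin{equation}\label{e:main}
|S_{\lambda\lambda'}(k)-S^{N,\Lambda}_{\lambda\lambda'}(k)|
\le C\big(N^{-\frac12}+e^{-\varepsilon\sqrt\Lambda}\big).
\end{equation}
The constant is independent of $N$ and $\Lambda$, and is uniform for $k$ in
compact subsets of $\RR\setminus\EE$. The rate $N^{-\frac12}$ is optimal.
\end{theorem}

The compact sets may contain $k=0$, non-resonant thresholds and Neumann
eigenfrequencies of $X_0$. In \cite{CZ} the estimate is stated with
$e^{-\Lambda/C}$ as the second term, and with no exceptional set. The next
theorem rules out both features. Its proof, in \S\ref{s:ex}, is not needed
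for Theorem \ref{t:1}.

\begin{theorem}\label{t:2}
Each of the following occurs for some $X$, $k$ and $\lambda$ with
$\sigma_\lambda\le k$.
\begin{enumerate}
\item[(a)] $k\notin\EE$, and
$\liminf_{N\to\infty}|S_{\lambda\lambda}(k)-S^{N,\Lambda}_{\lambda\lambda}(k)|
\ge e^{-2\sqrt\Lambda}/C$ for all $\Lambda\ge1$.
\item[(b)] $k=\sigma_\lambda\in\EE$ and $S_{\lambda\lambda}(k)=1$, while
$S^{N,\Lambda}_{\lambda\lambda}(k)=-1$ for all large $N,\Lambda$.
\item[(c)] $k\in\EE$ is not a threshold, and there are real $k^{(N)}\to k$
at which $|S_{\lambda\lambda}-S^{N,\Lambda}_{\lambda\lambda}|\ge1$ for all
large $N,\Lambda$.
\end{enumerate}
\end{theorem}

The first discrepancy is a slip: the bound in \cite[Lemma 4.2]{CZ} is of
size $e^{-\sqrt\Lambda/C}$. The second arises in \cite[\S5]{CZ}, where the
maximum principle is applied near points of $\EE$. It needs a neighbourhood
independent of $N$ and $\Lambda$, but poles of $S^{N,\Lambda}$ can converge
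to such a point. At a single point of $\EE$ which is not a threshold,
Proposition \ref{p:eig} recovers \eqref{e:main} for
$N\le e^{\varepsilon\sqrt\Lambda/2}$. We do not decide what happens at such
a point for larger $N$.

The proof in \cite{CZ} treats the two truncations in turn by comparing
resolvents. It uses a parametrix, analytic Fredholm theory, a semiclassical
restriction estimate on the double of $X_0$, and perturbation theory for
forms, and its constant in front of $N^{-\frac12}$ depends on $\Lambda$.
Here the truncations are treated together, using the trace and Poincar\'e
inequalities and Rellich's theorem.

The ingredients are not new. The form $q$ below, the decay of evanescent
modes across the collar, and the example for optimality are in \cite{CZ}.
Galerkin methods with a nonlocal boundary condition were applied to
waveguides by Goldstein \cite{Go}. That uniqueness and G\aa rding's
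inequality give their stability is classical; see Schatz \cite{Sch}. The
second order accuracy of scattering amplitudes is the idea of Kohn's
variational principle \cite{Ko}, and is known in numerical analysis as
superconvergence of functionals; see \cite{BHG} for a recent instance. Our
examples use the $R$-matrix of Wigner and Eisenbud \cite{WE}, which is
applied to cylindrical ends in \cite{LM,Ro}. Part (c) of Theorem \ref{t:2}
is a Fano resonance, analogous to those produced by geometric perturbations
in \cite{CN}.

\medskip\noindent
{\sc Notation.} The pairing $\langle\cdot,\cdot\rangle$ and all forms are
bilinear, and $\|\cdot\|$ is the $L^2$ norm. The orthogonal projection onto
$V_N=\operatorname{span}\{\Psi_n:\tau_n^2\le N\}$ is $\Pi_N$, and
$V_\infty=H^1(X_0)$.

\section{Scattering matrix}\label{s:scat}

We keep the setting of \cite{CZ}. The manifold $X_0$ is compact and, without
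loss of generality, connected. Its boundary $Y=\{x=0\}$ may have several
components. The metric is $dx^2+g_Y$ on $[-\varepsilon,\infty)\times Y$. For
$\Im k>0$ let $k_\mu=(k^2-\sigma_\mu^2)^{1/2}$ with $\Im k_\mu>0$, and take
$\sqrt{k_\mu}$ in the first quadrant. Both extend continuously to real $k$.
The points $\pm\sigma_\mu$ are the \emph{thresholds}.

For $\Im k>0$ the scattering matrix is defined by the unique solution of
$(\Delta_X+k^2)\Phi_\lambda=0$ of the form
\begin{equation}\label{e:Phi}
\Phi_\lambda=e^{-ik_\lambda x}\frac{\varphi_\lambda}{\sqrt{k_\lambda}}
+\sum_\mu S_{\mu\lambda}(k)\,e^{ik_\mu x}\frac{\varphi_\mu}{\sqrt{k_\mu}},
\qquad x\ge0,
\end{equation}
and for real $k$ it is defined by continuity. A real $k\ne0$ belongs to
$\EE$ when $(\Delta_X+k^2)u=0$ has a solution $u\ne0$ with
\begin{equation}\label{e:E}
u=\sum_{\sigma_\mu\ge|k|}c_\mu e^{-|k_\mu|x}\varphi_\mu,\qquad x\ge0 .
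\end{equation}
It is known \cite[\S6.7]{Me} that $\sqrt{k_\lambda}\,\Phi_\lambda$ continues
meromorphically to the Riemann surface of the functions $k_\mu$, and that
$\EE$ is discrete. Our proof of \eqref{e:main} uses this only to give a
meaning to $S(0)$.

The space $V_N$ contains the range of $W_{N,\Lambda}$ and is preserved by
$H_{N,\Lambda}$, so $k^2-H_{N,\Lambda}$ need only be inverted on $V_N$. Its
determinant there is algebraic in $k$ and nonzero for $k\in i\RR_+$. Hence it
has finitely many real zeros. At these, as in \cite{CZ},
$S^{N,\Lambda}_{\lambda\lambda'}$ means the limit from larger $|k|$. The
limit exists because this entry is algebraic and, by Lemma \ref{l:unit},
bounded.

Replacing $k$ by $-\bar k$ conjugates both $S$ and $S^{N,\Lambda}$, so it is
enough to consider $k\ge0$. From now on real frequencies are taken in a fixed
bounded interval, on which constants may depend.

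\section{The formula}

For $v\in H^1(X_0)$ and $-\varepsilon\le x\le0$ write
$\hat v_\mu(x)=\langle v(x,\cdot),\varphi_\mu\rangle$ and
$\hat v_\mu=\hat v_\mu(0)$. Define
\[
q_\Lambda(u,v)=\int_{X_0}(\nabla u\cdot\nabla v-k^2uv)
-i\sum_{\sigma_\mu^2\le\Lambda}k_\mu\hat u_\mu\hat v_\mu,
\qquad \ell_\lambda(v)=\sqrt{k_\lambda}\,\hat v_\lambda,
\]
and $q=q_\infty$. These forms are symmetric. For $k>0$ and $\Lambda>k^2$,
\begin{equation}\label{e:reim}
\begin{split}
\Re q_\Lambda(u,\bar u)&=\|\nabla u\|^2-k^2\|u\|^2
+\sum_{k^2<\sigma_\mu^2\le\Lambda}|k_\mu||\hat u_\mu|^2,\\
\Im q_\Lambda(u,\bar u)&=-\sum_{\sigma_\mu\le k}|\ell_\mu(u)|^2 .
\end{split}
\end{equation}

Applying $|f(x)|^2\le C\|f\|\|f\|_{H^1}$ on $[-\varepsilon,0]$ to each
$\hat v_\mu(\cdot)$ gives the usual trace inequalities
\begin{equation}\label{e:trace}
\|v|_Y\|^2\le C\|v\|\|v\|_{H^1},\qquad
\sum_\mu(1+\sigma_\mu)|\hat v_\mu(x)|^2\le C\|v\|_{H^1}^2 .
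\end{equation}
To have uniformity as $k\to0+$ we use the norm
\[
\|v\|_k^2=\|\nabla v\|^2+k\|v\|^2 .
\]
The sum $\sum\sigma_\mu|\hat v_\mu(x)|^2$ does not change when a constant is
added to $v$, so by Poincar\'e's inequality it is at most $C\|\nabla v\|^2$.
As $|k_\mu|\le k+\sigma_\mu$, we get
\begin{equation}\label{e:tracek}
\sum_\mu|k_\mu||\hat v_\mu(x)|^2\le C\|v\|_k^2,\qquad-\varepsilon\le x\le0 .
\end{equation}
In particular $q_\Lambda$ and $\ell_\lambda$ are bounded in this norm,
uniformly in $k$ and $\Lambda\le\infty$.

\begin{prop}\label{p:form}
Let $k>0$ and $\sigma_\lambda^2,\sigma_{\lambda'}^2\le k^2<\Lambda$. The null
space of $q$ consists of the restrictions to $X_0$ of the solutions
\eqref{e:E}. If $k\notin\EE$, then
\begin{equation}\label{e:exact}
S_{\lambda\lambda'}=\ell_\lambda(\Phi_{\lambda'})-\delta_{\lambda\lambda'},
\qquad q(\Phi_\lambda,v)=-2i\ell_\lambda(v)\quad(v\in H^1(X_0)).
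\end{equation}
If $q_\Lambda$ is nondegenerate on $V_N$, then, with $\tPhi_\lambda\in V_N$,
\begin{equation}\label{e:gal}
S^{N,\Lambda}_{\lambda\lambda'}
=\ell_\lambda(\tPhi_{\lambda'})-\delta_{\lambda\lambda'},
\qquad q_\Lambda(\tPhi_\lambda,v)=-2i\ell_\lambda(v)\quad(v\in V_N).
\end{equation}
\end{prop}

\begin{proof}
Extend $u\in H^1(X_0)$ to the end by
$\sum\hat u_\mu e^{ik_\mu x}\varphi_\mu$. By Green's formula the extension is
a weak solution of $(\Delta_X+k^2)u=0$ exactly when $q(u,\cdot)=0$. In that
case \eqref{e:reim} gives $\hat u_\mu=0$ for $\sigma_\mu<k$. This identifies
the null space.

For $\Im k>0$, \eqref{e:exact} follows from \eqref{e:Phi} and Green's formula
on $X_0$. For $k>0$, $q$ is a coercive form plus a compact one, by
\eqref{e:reim}. So if $k\notin\EE$ it defines an isomorphism of $H^1(X_0)$
onto its dual. Since $q$ and $\ell_\lambda$ are norm continuous in
$\Im k\ge0$, \eqref{e:exact} passes to the limit.

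Finally, for $u,v\in V_N$ we have
$\langle(H_{N,\Lambda}-k^2)u,v\rangle=q_\Lambda(u,v)$ and
$\langle W_{N,\Lambda}\varphi_\lambda,v\rangle=\ell_\lambda(v)$. Thus
\eqref{e:gal} holds with
$\tPhi_\lambda=2i(k^2-H_{N,\Lambda})^{-1}W_{N,\Lambda}\varphi_\lambda$.
\end{proof}

\section{Accuracy of approximations}

We need two facts: the problem \eqref{e:gal} is stable, and the truncations
have little effect on the exact solution.

\subsection{Stability}

\begin{lemma}\label{l:stab}
Let $K\subset[0,\infty)\setminus\EE$ be compact. There is $C_0$ such that for
$k\in K\setminus\{0\}$ and $N,\Lambda\in[C_0,\infty]$,
\[
\|u\|_k\le C_0\sup\{|q_\Lambda(u,v)|:v\in V_N,\ \|v\|_k=1\},\qquad u\in V_N .
\]
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives
$\|u\|^2\le C(\|\nabla u\|^2+\sum_{\sigma_\mu=0}|\hat u_\mu|^2)$. So by
\eqref{e:reim} there is $k_*>0$ such that for $0<k\le k_*$,
\[
2|q_\Lambda(u,\bar u)|\ge\|\nabla u\|^2-k^2\|u\|^2
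+k\sum_{\sigma_\mu=0}|\hat u_\mu|^2\ge\|u\|_k^2/C .
\]
This proves the lemma for these $k$, and shows that
$[0,k_*]\cap\EE=\emptyset$.

If the lemma fails for $k\ge k_*$, there are $k^{(j)}\to k\in K\setminus\{0\}$,
$N_j,\Lambda_j\to\infty$ and $u_j\in V_{N_j}$ with $\|u_j\|_{H^1}=1$, such
that the norm of $q^j(u_j,\cdot)$ on $V_{N_j}$ tends to $0$. Here $q^j$ is
$q_{\Lambda_j}$ at the frequency $k^{(j)}$. By Rellich's theorem we may
assume that $u_j\to u$ weakly in $H^1$ and strongly in $L^2$. For fixed $v$
in the dense subspace $\bigcup_{N<\infty}V_N$, \eqref{e:trace} shows that
$q^j(\cdot,v)\to q(\cdot,v)$ in norm. Hence $q(u,v)=\lim q^j(u_j,v)=0$. As
$k\notin\EE$, we get $u=0$. But then
\[
1=\|u_j\|_{H^1}^2\le\Re q^j(u_j,\bar u_j)+C\|u_j\|^2\longrightarrow0,
\]
a contradiction.
\end{proof}

\subsection{The two cut-offs}

\begin{lemma}\label{l:app}
Let $k>0$ and $\sigma_\lambda\le k$. Suppose that $q(u,\cdot)=a\ell_\lambda$
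on $H^1(X_0)$, with $\|u\|_k+|a|\le1$. Then for $\Lambda>k^2$ and
$N\ge2k^2+1$,
\[
|q(u,v)-q_\Lambda(u,v)|\le Ce^{-\varepsilon\sqrt\Lambda}\|v\|_k,
\qquad\|u-\Pi_Nu\|_k\le CN^{-\frac14}.
\]
\end{lemma}

\begin{proof}
The equation says that
\begin{equation}\label{e:neu}
\int_{X_0}(\nabla u\cdot\nabla v-k^2uv)=\sum_\mu g_\mu\hat v_\mu,\qquad
g_\mu=ik_\mu\hat u_\mu+a\sqrt{k_\lambda}\,\delta_{\lambda\mu}.
\end{equation}
Testing with functions $\chi(x)\varphi_\mu$ supported in the collar gives
$\hat u_\mu''(x)=-k_\mu^2\hat u_\mu(x)$ and $\hat u_\mu'(0)=g_\mu$. For
$\sigma_\mu>k$ it follows that $\hat u_\mu(x)=e^{-|k_\mu|x}\hat u_\mu$, and so
\begin{equation}\label{e:decay}
\hat u_\mu=e^{-\varepsilon|k_\mu|}\,\hat u_\mu(-\varepsilon).
\end{equation}
Since $|k_\mu|\ge\sigma_\mu-k$, the first estimate follows from
\eqref{e:tracek} and the Cauchy-Schwarz inequality.

By \eqref{e:tracek} and \eqref{e:decay} we also have $\sum|g_\mu|^2\le C$.
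The function $w=u-\Pi_Nu$ is orthogonal to $\Pi_Nu$ in both $L^2$ and $H^1$,
and $\|w\|\le N^{-\frac12}\|\nabla w\|$. Taking $v=\bar w$ in \eqref{e:neu}
and using \eqref{e:trace},
\[
\tfrac12\|\nabla w\|^2\le\|\nabla w\|^2-k^2\|w\|^2
\le C\|w|_Y\|\le CN^{-\frac14}\|\nabla w\| .
\]
This gives the second estimate.
\end{proof}

\section{Proof of the main theorem}

Small values of $N$ or $\Lambda$ are handled by conservation of flux.

\begin{lemma}\label{l:unit}
The matrices in \eqref{e:exact} and \eqref{e:gal}, indexed by
$\sigma_\lambda,\sigma_{\lambda'}\le k$, are unitary.
\end{lemma}

\begin{proof}
Let $u=\sum f_\lambda\tPhi_\lambda$ and $h=(\ell_\lambda(u))_\lambda$, so that
$S^{N,\Lambda}f=h-f$. The imaginary part of
$q_\Lambda(u,\bar u)=-2if\cdot\bar h$ is $|h|^2=2\Re f\cdot\bar h$, that is,
$|h-f|=|f|$. The same argument applies to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
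Let $K\subset[0,\infty)\setminus\EE$ be compact. We may assume that
$K\supset[0,k_*]$, and then that $k>0$, since $k=0$ follows in the limit. By
Lemma \ref{l:unit} the left side of \eqref{e:main} is at most $2$, so we may
also assume that $N$ and $\Lambda$ are large.

Put $\theta=e^{-\varepsilon\sqrt\Lambda}$. By Lemma \ref{l:stab},
$\tPhi_\lambda$ exists and
$\|\Phi_\lambda\|_k+\|\tPhi_\lambda\|_k\le C$. By \eqref{e:exact},
\eqref{e:gal} and Lemma \ref{l:app}, the error
$z_\lambda=\Phi_\lambda-\tPhi_\lambda$ satisfies
\begin{equation}\label{e:orth}
q_\Lambda(z_\lambda,v)=q_\Lambda(\Phi_\lambda,v)-q(\Phi_\lambda,v)
=\OO(\theta)\|v\|_k,\qquad v\in V_N .
\end{equation}
Applying Lemma \ref{l:stab} to $\Pi_N\Phi_\lambda-\tPhi_\lambda$, and then
Lemma \ref{l:app}, we obtain
\[
\|z_\lambda\|_k\le C(\|\Phi_\lambda-\Pi_N\Phi_\lambda\|_k+\theta)
\le C(N^{-\frac14}+\theta).
\]
Now we use in turn \eqref{e:exact}, Lemma \ref{l:app}, and \eqref{e:orth}
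together with the symmetry of $q_\Lambda$:
\begin{align*}
-2i(S_{\lambda\lambda'}-S^{N,\Lambda}_{\lambda\lambda'})
=-2i\ell_\lambda(z_{\lambda'})&=q(\Phi_\lambda,z_{\lambda'})\\
&=q_\Lambda(\Phi_\lambda,z_{\lambda'})+\OO(\theta)\\
&=q_\Lambda(z_\lambda,z_{\lambda'})+\OO(\theta)
=\OO(N^{-\frac12}+\theta).
\end{align*}
This is \eqref{e:main}. Optimality is checked in \S\ref{s:flat}.
\end{proof}

We add a supplement on eigenvalues. It is obtained by running the same proof
modulo the eigenspace.

\begin{prop}\label{p:eig}
If $k\in\EE$ is not a threshold, then \eqref{e:main} holds at $k$ for
$N\le e^{\varepsilon\sqrt\Lambda/2}$.
\end{prop}

\begin{proof}
We may assume that $k>0$ and that $N$ is large. The null space $Z$ of $q$ is
finite dimensional. By \eqref{e:E} it consists of smooth functions, is
invariant under conjugation, and is annihilated by $\ell_\lambda$ for
$\sigma_\lambda<k$.

First, $\Phi_\lambda$ has no pole at $k$. Otherwise its leading Laurent
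coefficient $\psi$ would lie in $Z$. Writing $q^\zeta$ for the form at a
nearby frequency $\zeta$, we would have
$(q^\zeta-q^k)(\Phi_\lambda(\zeta),\bar\psi)=0$, and hence
$\partial_kq(\psi,\bar\psi)=0$. But
$\partial_kq(\psi,\bar\psi)\le-2k\|\psi\|^2$ by \eqref{e:reim}. So
\eqref{e:exact} holds at $k$.

Let $P$ be the orthogonal projection onto $Z^\perp$ in $H^1(X_0)$. By
\eqref{e:E} and unique continuation, $\psi\mapsto\partial_x\psi|_Y$ is
injective on $Z$. For $v\in V_N$ we have $\partial_xv|_Y=0$ and
$\|v\|_{H^2}\le CN^{\frac12}\|v\|_k$. Hence by \eqref{e:trace},
\[
\|v-Pv\|_k^2\le C\|\partial_xPv|_Y\|^2\le C\|Pv\|_{H^1}\|Pv\|_{H^2}
\le CN^{\frac12}\|Pv\|_k\|v\|_k ,
\]
and so $\|v\|_k\le CN^{\frac12}\|Pv\|_k$. For $\psi\in Z$, Lemma \ref{l:app}
gives $q_\Lambda(\psi,\cdot)=\OO(N^{-2})\|\psi\|_k$. Therefore
\[
q_\Lambda(u,v)=q_\Lambda(Pu,Pv)+\OO(N^{-1})\|Pu\|_k\|Pv\|_k,\qquad u,v\in V_N .
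\]
The compactness argument of Lemma \ref{l:stab} applies at $k$ to the spaces
$PV_N$, because the weak limit now lies in $Z\cap Z^\perp$. Thus
$\tPhi_\lambda$ exists, $P\tPhi_\lambda$ is bounded, and
$q_\Lambda(Pz_\lambda,v)=\OO(N^{-1})\|v\|_k$ for $v\in PV_N$. The argument
following \eqref{e:orth} now applies with $\theta=N^{-1}$ to
$P\Phi_\lambda$, $P\tPhi_\lambda$ and $P\Pi_N\Phi_\lambda$.
\end{proof}

\section{Examples}\label{s:ex}

In each example $X=\RR\times G$ and $X_0=[-1,1]\times G$, and the metric is
even in the first variable, again denoted by $x$. The function $\varphi_0$ is
the normalized constant on $Y=\{\pm1\}\times G$.

\subsection{The rate in $N$}\label{s:flat}
This is the example of \cite[\S6]{CZ}, doubled. Take the flat cylinder with
$G=\RR/2\pi\mathbb Z$, and $k=\frac12\notin\EE$. Then $u=\tPhi_0$ is an even
function of $x$ alone. Testing \eqref{e:gal} with $\cos\pi nx$ and summing
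the Fourier series gives
\[
\hat u_0=r_N(ik\hat u_0-2i\sqrt k),\qquad
r_N=-\frac1{k^2}+\sum_{0<\pi n\le\sqrt N}\frac2{\pi^2n^2-k^2}.
\]
Hence $S^{N,\Lambda}_{00}=-(1+ikr_N)/(1-ikr_N)$, and $N=\infty$ gives
$S_{00}$. As $r_\infty-r_N\sim2/(\pi\sqrt N)$, the error is of exact order
$N^{-\frac12}$.

\subsection{The rate in $\Lambda$}
We prove Theorem \ref{t:2}(a) by choosing the solution first and the metric
afterwards. Keep $G$ and $k=\frac12$. Let $\chi$ be smooth and even, equal to
$0$ near $0$ and to $1$ for $|x|\ge\frac12$. On $X_0$ put
\[
F=\cos kx+s\chi(x)\sum_{j\ge1}e^{-|x|\sqrt{j^2-k^2}}\cos jy,\qquad
\rho=-\frac{F_{xx}+F_{yy}}{k^2F}.
\]
For small $s>0$ we have $F>0$ and $\frac12\le\rho\le2$, and $\rho=1$ for
$|x|\ge\frac12$. Extend $\rho$ by $1$ and give $X$ the metric
$\rho(dx^2+dy^2)$. Then $(\Delta_X+k^2)F=0$.

Let $p_\Lambda$ be the real form obtained from $q_\Lambda$ by dropping the
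two terms with $\sigma_\mu=0$. If $v$ has mean zero on both boundary circles,
separation of variables gives $\int|v|^2\le\int|\nabla v|^2$ in the flat
metric. So $p_\Lambda(v,\bar v)\ge\frac12\|\nabla v\|^2$ for such $v$.
Together with \eqref{e:reim} this shows that $q_\Lambda$ is nondegenerate on
$V_N$ for all $N,\Lambda\le\infty$. In particular $k\notin\EE$. It also shows
that
\[
m_{N,\Lambda}=\min\{p_\Lambda(v,v):v\in V_N\text{ real and even},\ \hat v_0=1\}
\]
is attained at the unique critical point $v$. With $m=m_{N,\Lambda}$, this
point satisfies $q_\Lambda(v,w)=(m-ik)\hat w_0$ for $w\in V_N$. Hence
\[
S^{N,\Lambda}_{00}=-\frac{m+ik}{m-ik},
\]
and $m_{\infty,\infty}$ gives $S_{00}$ in the same way.

For $N=\Lambda=\infty$ the critical point is $F/\hat F_0$, by Green's
formula. Using a multiple of $\Pi_NF$ as a trial function, we find
\[
\limsup_{N\to\infty}m_{N,\Lambda}\le\frac{p_\Lambda(F,F)}{\hat F_0^2}
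=m_{\infty,\infty}-\sum_{\sigma_\mu^2>\Lambda}|k_\mu|
\frac{\hat F_\mu^2}{\hat F_0^2}
\le m_{\infty,\infty}-e^{-2\sqrt\Lambda}/C,
\]
where the last step keeps only the mode $j=\lfloor\sqrt\Lambda\rfloor+1$.
The map $m\mapsto(m+ik)/(m-ik)$ is a diffeomorphism of $\RR\cup\{\infty\}$
onto the circle, so (a) follows.

\subsection{Exceptional frequencies}
We prove Theorem \ref{t:2}(b) and (c) using a system of two ordinary
differential equations. Let $Q(x)$ be a smooth, even, real symmetric
$2\times2$ matrix, equal to $D=\diag(0,2)$ outside a compact subset of
$(-1,1)$.

\medskip\noindent
\emph{Realizing the system on a manifold.}
For a large constant $c$, the equation $b\det(Q+c-b)=1$ has a unique solution
$b(x)\in(0,1)$, and it is smooth. The $3\times3$ matrix
$B=\operatorname{adj}(Q+c-b)\oplus b$ is positive with determinant $1$, and
$\operatorname{tr}B-B$ is block diagonal with first block $Q+c$.

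Let $G=SO(3)$, and let $L_j$ be the left invariant vector fields generated by
$v\mapsto e_j\times v$. Give $X$ the metric $dx^2+g_x$, where $g_x$ has matrix
$B(x)^{-1}$ in this frame. Its volume form does not depend on $x$, so
$\Delta_X=\partial_x^2+\sum B_{ij}L_iL_j$. For
$f_v(\gamma)=e_1\cdot\gamma v$ we have $L_jf_v=f_{e_j\times v}$, and hence
\[
-\sum B_{ij}L_iL_jf_v=f_{(\operatorname{tr}B-B)v}.
\]
Also $\|f_v\|$ is a fixed multiple of $|v|$. So the functions $f_{v(x)}$,
with $v=(v_1,v_2,0)$ even, form a subspace which reduces $\Hin$ and every
$q_\Lambda$. On it $-\Delta_X-c$ acts as $-\partial_x^2+Q$ on $x\ge0$, with
$v'(0)=0$.

This subspace contains two channels, with $\sigma^2=c$ and $\sigma^2=c+2$. We
let $\lambda$ be the first. No eigenvalue of $-\Delta_Y$ lies strictly
between these. Indeed the third eigenvalue of $\operatorname{tr}B-B$ exceeds
$2c$ on the ends, and in the representation of spin $j\ge2$ we have
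$-\Delta_Y\ge(c-1)(-L_1^2-L_2^2)\ge(c-1)j$.

\medskip\noindent
\emph{The scattering coefficient.}
Let $\psi_n$ be real orthonormal Neumann eigenfunctions of $-\partial_x^2+Q$
on $[0,1]$, with eigenvalues $\nu_n$. Write $k^2=c+E$ with $0\le E<2$, and put
\[
R^N(E)=\sum_{\nu_n+c\le N}\frac{\psi_n(1)\psi_n(1)^t}{\nu_n-E},\qquad
d_N(E)=R^N_{22}(E)+\frac1{\sqrt{2-E}} .
\]
Let $\Lambda\ge c+2$. Testing \eqref{e:gal} with the $\psi_n$ shows that the
vector $\xi$ of boundary coefficients of $\tPhi_\lambda$ satisfies
\[
\xi=R^N\big(i\sqrt E\,\xi_1-2iE^{\frac14},\ -\sqrt{2-E}\,\xi_2\big)^t .
\]
Eliminating $\xi_2$ gives
\begin{equation}\label{e:two}
S^{N,\Lambda}_{\lambda\lambda}=-\frac{1+i\sqrt E\,r_N}{1-i\sqrt E\,r_N},
\qquad r_N=R^N_{11}-\frac{(R^N_{12})^2}{d_N},
\end{equation}
with limits taken at singular points. The case $N=\infty$ gives
$S_{\lambda\lambda}$.

By the min-max principle the $\nu_n$ come in pairs $\pi^2j^2+\OO(1)$. For
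such a pair, variation of constants gives
$\psi_n(x)=\psi_n(0)\cos\pi jx+\OO(1/j)$. Orthonormality then shows that the
sum of $\psi_n(1)\psi_n(1)^t$ over the pair is $2I+\OO(1/j)$. Hence,
uniformly in $E$,
\begin{equation}\label{e:tail}
R^N=R^\infty-tI+\OO(t^2),\qquad t=2/(\pi\sqrt N).
\end{equation}

\medskip\noindent
\emph{Choice of the potential.}
Suppose that $E$ is not one of the $\nu_n$, and that $v$ and $w$ solve
$-v''+Qv=Ev$, $v'(0)=0$. Green's formula gives
$\langle v,\psi_n\rangle=v'(1)\cdot\psi_n(1)/(\nu_n-E)$, so
\begin{equation}\label{e:R}
v(1)=R^\infty v'(1),\qquad
\int_0^1v\cdot w\,dx=v'(1)\cdot\partial_ER^\infty\,w'(1).
\end{equation}
Given $E_0$ and an invertible real symmetric matrix $A$, solve
$M'+M^2=D-E_0$ near $x=1$ with $M(1)=A^{-1}$. Extend $M$ to a smooth symmetric
matrix on $[0,1]$ which vanishes near $0$, and define $Q=E_0+M'+M^2$ there.
This extends to a potential of the required kind. At $E=E_0$ the solutions
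just considered are those of $v'=Mv$. Thus $E_0$ is not one of the $\nu_n$,
and $R^\infty(E_0)=A$.

\begin{proof}[Proof of Theorem \ref{t:2}(b)]
Take $E_0=0$ and
\[
A=\begin{pmatrix}0&1\\1&-1/\sqrt2\end{pmatrix}.
\]
The solution with $v'(1)=e_2$ is of the form \eqref{e:E}, so $\sqrt c\in\EE$.
As $E\to0+$ we have $d_\infty=\OO(E)$ and $R^\infty_{12}\to1$. Hence
$\sqrt E\,|r_\infty|\to\infty$, and $S_{\lambda\lambda}=1$ at the threshold.
For large finite $N$, \eqref{e:tail} gives $d_N(0)\ne0$. So $r_N$ is bounded
near $E=0$, and $S^{N,\Lambda}_{\lambda\lambda}=-1$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(c)]
Take $E_0=1$ and $A=-I$. Then $M$ is diagonal near $x=1$, and we extend it
with $M_{12}\le0$ and $M_{12}\not\equiv0$. Let $v^j$ solve $v'=Mv$ with
$v^j(1)=e_j$. On the end $v^2=e^{1-x}e_2$, so $c+1$ is an eigenvalue of
$-\Delta_X$, and $\sqrt{c+1}$ is not a threshold.

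The off-diagonal entries of $-M$ are nonnegative. Integrating backwards from
$x=1$, we see that all components of $v^1$ and $v^2$ are nonnegative on
$[0,1]$, and positive near $0$. By \eqref{e:R},
\[
\alpha=\partial_Ed_\infty(1)>0,\qquad\beta=\partial_ER^\infty_{12}(1)>0,
\]
while $d_\infty(1)=R^\infty_{12}(1)=0$. Therefore $r_\infty\to-1$ and
$S_{\lambda\lambda}\to i$ as $E\to1$. On the other hand, \eqref{e:tail} shows
that $d_N$ vanishes at some $E_N=1+t/\alpha+\OO(t^2)$, where
$R^N_{12}=\beta t/\alpha+\OO(t^2)\ne0$. By \eqref{e:two},
$S^{N,\Lambda}_{\lambda\lambda}=1$ at $k^{(N)}=\sqrt{c+E_N}$. The error at
these points tends to $\sqrt2$.
\end{proof}

\noindent
{\bf Remark.} The examples have quotients with one end. In the last one,
divide by $(x,\gamma)\mapsto(-x,\diag(1,-1,-1)\gamma)$. In the first two,
divide by $(x,y)\mapsto(-x,y+\pi)$, keeping only even $j$ in the definition
of $F$.

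\end{document}
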